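\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\DM}{\mathsf{EDM_{DM}}}
\newcommand{\BG}{\mathsf{EDM_{BG}}}
\newcommand{\T}{\mathsf{EDM_{T}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\W}{\mathsf{W}_{\aleph_1}}
\newcommand{\ACfin}{\mathsf{AC}^{\aleph_0}_{\mathsf{fin}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fix}{\mathrm{fix}}
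\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[The Erd\H{o}s--Dushnik--Miller Theorem in $\ZF$]{The Erd\H{o}s--Dushnik--Miller Theorem does not imply the Countable Union Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard and Tachtsis found three forms of the Erd\H{o}s--Dushnik--Miller theorem and separated them in set theory with atoms. We separate them in $\ZF$. We show that the middle form, although it applies to all uncountable graphs, is consistent with $\omega_1$ being singular, and so does not imply the countable union theorem. Even together with dependent choices it does not imply choice for $\aleph_1$ pairs. We also show that a related partial choice principle implies countable choice for $n$-element sets for every $n$, but not countable choice for finite sets. This answers all four questions of Howard and Tachtsis.
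\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with how much choice follows from the Erd\H{o}s--Dushnik--Miller Theorem \cite{DM}.

\begin{theorem}[$\ZFC$]\label{T:EDM}
An infinite graph $(V,E)$ has an independent set of size $\aleph_0$ or a clique of size $|V|$.
\end{theorem}

Without the axiom of choice ($\AC$) the theorem can be read in several ways. Following work of Banerjee and Gopaulsingh \cite{BG} and Tachtsis \cite{Ta}, Howard and Tachtsis \cite{HT} reduced twelve readings to three, which are stated in Section \ref{S:Def} and satisfy
\[
\AC\iff\DM\implies\BG\implies\T .
\]
Their main result is that neither of the last two arrows reverses in $\ZFA$, set theory with atoms. They also proved that, in $\ZFA$, $\BG$ implies neither $\AC^{\aleph_2}_2$ nor $\mathsf{UT}(\aleph_0,\kappa,\kappa)$ for any uncountable aleph $\kappa$. They asked whether $\BG$ or $\T$ implies the countable union theorem $\mathsf{UT}(\aleph_0,\aleph_0,\aleph_0)$, or choice for $\aleph_1$ finite or countable sets \cite[Section 8, Questions 3 and 4]{HT}.

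We remove the atoms from their main result and answer both questions negatively. Throughout, $\ZF$ is assumed to be consistent; no large cardinals are used.

\begin{theorem}\label{T:A}
The statements $\DM$, $\BG$ and $\T$ are pairwise inequivalent in $\ZF$. More precisely, each of the following is consistent with $\ZF$.
\begin{enumerate}
\item\label{A1} $\BG$ holds, $\omega_1$ has cofinality $\omega$, and $\AC^{\aleph_1}_n$ fails whenever $2\le n\le\aleph_0$. In particular, the countable union theorem fails.
\item\label{A2} $\BG$ and $\DC$ hold, and $\AC^{\aleph_1}_n$ fails whenever $2\le n\le\aleph_0$.
\item\label{A3} $\T$ holds and $\BG$ fails.
\end{enumerate}
In (\ref{A1}) and (\ref{A2}), $\BG$ can be strengthened to ``every uncountable set has a subset of size $\aleph_1$''.
\end{theorem}

The superscript $\aleph_1$ is optimal, because $\T$ implies $\AC^{\aleph_0}_{\aleph_0}$ \cite{BG,HT}. The bare fact that $\BG$ does not imply $\AC$ in $\ZF$ already follows from \cite[Theorem 4.1]{BG}, where $\BG$ is derived from $\DC_{\aleph_1}$. That route cannot give (\ref{A1}) or (\ref{A2}), since $\DC_{\aleph_1}$ implies choice for all families of size $\aleph_1$. Part (\ref{A3}) is a short application of a transfer theorem of Pincus.

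The other two questions in \cite{HT} concern a partial choice principle which follows from $\T$. It is shown in \cite[Proposition 5.3]{HT} to imply $\PC(\aleph_0,n,\aleph_0)$ for $n=2$ and $n=4$. Question 2 asks for which $n$ this is so, and Question 1 asks whether the principle implies $\PC({>}\aleph_0,{<}\aleph_0,{>}\aleph_0)$.

\begin{theorem}\label{T:B}
In $\ZF$, the principle $\PC({>}\aleph_0,{<}\aleph_0,{\nleq}\aleph_0)$
\begin{enumerate}
\item\label{B1} implies $\AC^{\aleph_0}_n$, and hence $\PC(\aleph_0,n,\aleph_0)$, for every integer $n\ge2$;
\item\label{B2} implies neither $\ACfin$ nor $\PC({>}\aleph_0,{<}\aleph_0,{>}\aleph_0)$.
\end{enumerate}
\end{theorem}

Part (\ref{B1}) gives more than was asked, since $\PC(\aleph_0,n,\aleph_0)$ does not imply $\AC^{\aleph_0}_n$ by a theorem of Hall and Shelah \cite{HS}.

\section{Definitions}\label{S:Def}

\begin{definition}
A set $X$ is \emph{countable} if $|X|\le\aleph_0$, and \emph{uncountable} otherwise. A \emph{graph} is a pair $(V,E)$ with $E\subseteq[V]^2$. A set $C\subseteq V$ is a \emph{clique} if $[C]^2\subseteq E$, and is \emph{independent} if $[C]^2\cap E=\emptyset$.
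\end{definition}

\begin{definition}[Forms of $\mathsf{EDM}$ \cite{HT}]
Each form makes an assertion about all graphs $(V,E)$ with $V$ uncountable.
\begin{enumerate}
\item $\DM$: There is an independent set of size $\aleph_0$ or a clique of size $|V|$.
\item $\BG$: There is an independent set of size $\aleph_0$ or an uncountable clique.
\item $\T$: There is an infinite independent set or an uncountable clique.
\end{enumerate}
\end{definition}

\section{Weak Forms of $\AC$}

Form numbers refer to Howard and Rubin \cite{HR}.
\begin{enumerate}
\item (Form 9) $\mathsf{DF{=}F}$: Every infinite set has a subset of size $\aleph_0$.
\item $\W$: Every uncountable set has a subset of size $\aleph_1$. Equivalently, every cardinal is comparable with $\aleph_1$ (see \cite[Chapter 8]{Je}).
\item (Form 43) $\DC$: The principle of dependent choices.
\item $\mathsf{UT}(\aleph_0,\kappa,\kappa)$: A union of $\aleph_0$ sets of size $\kappa$ has size $\kappa$. The case $\kappa=\aleph_0$ is the countable union theorem $\CUT$ (Form 31).
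\item $\AC^\lambda_\kappa$: Any family of $\lambda$ sets of size $\kappa$ has a choice function.
\item (Form 10) $\ACfin$: Any family of $\aleph_0$ non-empty finite sets has a choice function.
\item (Form 373($n$)) $\PC(\aleph_0,n,\aleph_0)$: Any family of $\aleph_0$ sets of size $n$ has an infinite subfamily with a choice function.
\item $\PC(A,{<}\aleph_0,B)$, where each of $A$, $B$ is ${>}\aleph_0$ or ${\nleq}\aleph_0$: A family of non-empty finite sets whose size satisfies $A$ has a subfamily whose size satisfies $B$ and which has a choice function.
\end{enumerate}
We abbreviate $\PC({\nleq}\aleph_0,{<}\aleph_0,{\nleq}\aleph_0)$ to $\PC^*$. By \cite[Proposition 5.1]{HT},
\begin{equation}\label{E:PC}
\begin{aligned}
\PC({>}\aleph_0,{<}\aleph_0,{\nleq}\aleph_0)&\iff\PC^*,\\
\PC({>}\aleph_0,{<}\aleph_0,{>}\aleph_0)&\iff\PC^*\wedge\ACfin .
\end{aligned}
\end{equation}

\section{$\mathsf{EDM}$ and $\PC$: Positive Results}

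In this section we work in $\ZF$. Karagila \cite{Ka1} observed that Theorem \ref{T:EDM} needs no choice when $V$ is well-orderable, and Shen \cite{Sh} recently gave a combinatorial proof. We recall Karagila's argument, because it matters here that $\omega_1$ need not be regular.

\begin{proposition}\label{P:WO}
A graph $(V,E)$ with $|V|\ge\aleph_1$ has an independent set of size $\aleph_0$ or a clique of size $\aleph_1$. Hence $\W$ implies $\BG$.
\end{proposition}

\begin{proof}
Passing to an induced subgraph, assume $V=\omega_1$. This ordinal is an infinite cardinal of $L[E]$, a model of $\ZFC$ containing $E$. Apply Theorem \ref{T:EDM} there.
\end{proof}

The next proposition and (\ref{E:PC}) give Theorem \ref{T:B}(\ref{B1}).

\begin{proposition}\label{P:n}
$\PC^*$ implies $\AC^{\aleph_0}_n$ for every integer $n\ge2$.
\end{proposition}

\begin{proof}
Let $|A_k|=n$ for $k\in\omega$. Put $T_k=\prod_{i<k}A_i$, a non-empty finite set, and $Z=\{(k,a):k\in\omega,\ a\in A_k\}$. If $Z$ is countable, then $\{A_k:k\in\omega\}$ has a choice function. Otherwise apply $\PC^*$ to the uncountable family
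\[
\bigl\{\{(k,a)\}\times T_k:(k,a)\in Z\bigr\}.
\]
We get an infinite $D\subseteq Z$ and a function $s$ on $D$ with $s(k,a)\in T_k$. The set $I=\{k:\exists a\,(k,a)\in D\}$ is infinite. For $k\in I$ and $m\le k$ let
\[
B(k,m)=\{s(k,a)\restriction m: a\in A_k,\ (k,a)\in D\}.
\]
This is a non-empty subset of $T_m$ with at most $n$ elements.

We define infinite sets $I=I_{-1}\supseteq I_0\supseteq I_1\supseteq\cdots$ recursively. The function $k\mapsto B(k,m)$ takes finitely many values on $I_{m-1}\setminus m$. Among its infinite fibres let $I_m$ be the one with the least minimum, and let $B_m$ be the value taken on $I_m$.

Considering any $k\in I_{m+1}$, we see that restriction maps $B_{m+1}$ onto $B_m$. Since $1\le|B_m|\le n$, these maps are bijections from some $m_0$ on. Fix $t\in B_{m_0}$. It has a unique extension in each $B_m$ with $m\ge m_0$, and the union of these extensions belongs to $\prod_{k\in\omega}A_k$.
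\end{proof}

\section{Symmetric Extensions and $\mathsf{EDM}$}\label{S:Sym}

\subsection{Terminology and Properties of Symmetric Extensions}

Let $\M$ be a model of $\ZFC$, which as usual we treat as countable and transitive. All spaces, maps and names below belong to $\M$. We force with the non-empty open subsets of a space $\Omega$, ordered by inclusion, and we agree that the empty set forces every statement. A homeomorphism $\pi$ of $\Omega$ acts on conditions and on names, and $p\Vdash\varphi(\dot x)$ if and only if $\pi p\Vdash\varphi(\pi\dot x)$.

A group of homeomorphisms, a normal filter of its subgroups and a generic filter $G$ determine a model $\N$ of $\ZF$ with $\M\subseteq\N\subseteq\M[G]$. Its elements are the values of the hereditarily symmetric names \cite[Chapter 5]{Je}.

In a product of discrete abelian groups, a \emph{box} is a set obtained by prescribing the values of finitely many coordinates. A \emph{finitary translation} is a translation by an element with finitely many non-zero coordinates. We need the usual homogeneity argument in the following form.

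\begin{lemma}\label{L:hom}
Identify $\Omega$, by a homeomorphism, with $\Omega_1\times\Omega_2$, where $\Omega_2$ is a product of discrete abelian groups. Assume that the names in $\varphi$ are fixed by all finitary translations of the factor $\Omega_2$. If $p\Vdash\varphi$ and $p_1$ is the projection of $p$ to $\Omega_1$, then $p_1\times\Omega_2\Vdash\varphi$.
\end{lemma}

\begin{proof}
Otherwise some condition $q\subseteq p_1\times\Omega_2$ forces $\neg\varphi$. Take $(a,b)\in q$ and $(a,b')\in p$. The finitary translates of $b'$ are dense in $\Omega_2$, so $\tau p$ meets $q$ for some finitary translation $\tau$ of $\Omega_2$. But $\tau p\Vdash\varphi$.
\end{proof}

\subsection{The Models $\N_s$ and $\N_r$}

We construct two models simultaneously. They depend on the following data in $\M$.
\begin{itemize}
\item \emph{The singular case.} Here $\kappa=\omega_\omega$ and $\lambda=\omega$. For $i<\lambda$, $D_i$ is a discrete abelian group of size $\aleph_i$. The ideal $\mathcal I$ consists of those $E\subseteq\kappa$ such that $E\cap\omega_k$ is bounded in $\omega_k$ for all but finitely many $k\in\omega$.
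\item \emph{The regular case.} Here $\kappa=\lambda=\omega_1$, $D_i=\Z$ for $i<\lambda$, and $\mathcal I$ is the non-stationary ideal.
\end{itemize}
In both cases $\mathcal I$ is a proper ideal on $\kappa$ containing the finite sets. Let
\[
\Omega=(\Z^\omega)^\kappa\times\prod_{i<\lambda}D_i^\kappa
\]
with the product topology. We call $D_i^\kappa$ the \emph{$i$-th block}. For $z\in\Omega$ and $\alpha<\kappa$, $z_\alpha\in\Z^\omega$ is the $\alpha$-th coordinate of $z$ in the first factor. Let $\Lambda\le\Z^\omega$ be the group of eventually zero sequences, with the \emph{discrete} topology.

A \emph{support} is a pair $S=(E,\nu)$ with $E\in\mathcal I$ and $\nu<\lambda$. Supports are directed under coordinatewise inclusion. Let
\[
\Omega_S=(\Z^\omega)^E\times\prod_{i<\nu}D_i^\kappa ,
\]
and let $\pr_S:\Omega\to\Omega_S$ be the projection. For $u\in\mathcal I$ we write $S+u$ for $(E\cup u,\nu)$.

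\begin{definition}
$\G$ is the group of homeomorphisms $\pi$ of $\Omega$ such that:
\begin{enumerate}[(G1)]
\item for some support $S$, $\pi$ is the product of a homeomorphism of $\Omega_S$ and the identity on the other coordinates (we say that $\pi$ \emph{lives on} $S$);
\item for each $\alpha<\kappa$, $z\mapsto(\pi z)_\alpha-z_\alpha$ is a continuous map from $\Omega$ into $\Lambda$.
\end{enumerate}
We let $\fix(S)=\{\pi\in\G:\pr_S\circ\pi=\pr_S\}$.
\end{definition}

If $\pi$ lives on $S$, then $\pi$ normalizes $\fix(S')$ for every $S'\supseteq S$. So the groups $\fix(S)$ generate a normal filter. Fix a generic $G$. The resulting model $\N$ is called $\N_s$ in the singular case and $\N_r$ in the regular case.

A name is \emph{supported by} $S$ if it is hereditarily symmetric and fixed by $\fix(S)$. If all members of a set of names in $\M$ are supported by the same $S$, then the map $\dot w\mapsto\dot w^G$ on that set is in $\N$. The finitary translations of $\Omega$ form a subgroup $\G_0$ of $\G$, which normalizes every $\fix(S)$.

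In the singular case the blocks collapse cardinals as in the model of Feferman and Levy (see \cite[Theorem 10.6]{Je}, and compare Truss \cite{Tr}). The use of generic reals modulo finite changes goes back to Feferman \cite{Fe}. Two features are designed to give $\W$: the ideal $\mathcal I$, and the fact that (G2) allows the finite change to depend on the point $z$.

Let $G_S=\{\pr_S[p]:p\in G\}$. It is generic for the open subsets of $\Omega_S$ and has a name supported by $S$, so $\M[G_S]\subseteq\N$.

\begin{lemma}\label{L:basic}
Let $S=(E,\nu)$ be a support.
\begin{enumerate}
\item\label{b1} Suppose a subset of a set in $\M$ is defined in $\M[G]$ from parameters whose names are fixed by $\G_0\cap\fix(S)$. Then it belongs to $\M[G_S]$.
\item\label{b2} In $\M$, antichains of open subsets of $\Omega_S$ have size at most $\aleph_\nu$ in the singular case. In the regular case $\Omega_S$ and $\Omega$ are ccc.
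\item\label{b3} $\omega_1^{\N}=\kappa$. In particular, $\omega_1$ has cofinality $\omega$ in $\N_s$.
\item\label{b4} $\DC$ is true in $\N_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{b1}) By Lemma \ref{L:hom}, $v$ belongs to the set if and only if $\pr_S^{-1}[p]$ forces this for some $p\in G_S$.

(\ref{b2}) Apply the $\Delta$-system lemma to boxes.

(\ref{b3}) By (\ref{b1}), each function from $\omega$ to $\kappa$ in $\N$ lies in some $\M[G_S]$, where $\kappa$ is uncountable by (\ref{b2}). In the singular case the first $\omega$ coordinates of the generic point of the $i$-th block enumerate $D_i$. So in both cases all ordinals below $\kappa$ are countable in $\N$.

(\ref{b4}) This is a standard argument (compare \cite{Ka2}). In the regular case any countably many supports in $\M$ are contained in a single support. By the ccc it follows that every real of $\M[G]$ is in $\N$. Let $f:\omega\to\N$ be in $\M[G]$. By the ccc there is a sequence $\langle\dot w_k:k\in\omega\rangle\in\M$ of hereditarily symmetric names whose values include the range of $f$. These names have a common support, so $\langle\dot w_k^G:k\in\omega\rangle\in\N$. The function $f$ is the composition of this sequence with an element of $\omega^\omega$, so $f\in\N$. Thus $\N$ is closed under $\omega$-sequences in a model of $\ZFC$, and $\DC$ follows.
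\end{proof}

\begin{lemma}\label{L:fail}
In $\N$, $\AC^{\aleph_1}_n$ is false whenever $2\le n\le\aleph_0$.
\end{lemma}

\begin{proof}
Let $\dot c_\alpha$ be the canonical name for the generic value $c_\alpha\in\Z^\omega$ of the coordinate $z_\alpha$. By (G2), the values of the names $\pi\dot c_\alpha$, $\pi\in\G$, make up exactly the set $C_\alpha=c_\alpha+\Lambda$. Hence $\langle C_\alpha:\alpha<\kappa\rangle\in\N$. The sets $C_\alpha$ are countably infinite in $\N$, and are pairwise disjoint by genericity.

Let $n\ge2$ be finite. Call $c,c'\in C_\alpha$ equivalent if the sum of the entries of $c-c'$ is divisible by $n$. Let $C_\alpha/n$ be the set of the $n$ equivalence classes. Suppose that a name $\dot f$, supported by $(E,\nu)$, has its value in $\prod_{\alpha<\kappa}C_\alpha/n$. Take $\alpha\in\kappa\setminus E$. For some $\gamma\in\Lambda$, some box $p\in G$ forces that $\dot f(\alpha)$ is the class of $\dot c_\alpha+\gamma$.

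Let $\tau\in\G_0$ add $1$ to a single entry of $z_\alpha$ which is not prescribed by $p$. Then $\tau$ fixes $p$ and $\dot f$. So $p$ forces that $\dot c_\alpha$ and $\tau\dot c_\alpha$ are equivalent. This is impossible, since the entries of their difference sum to $\pm1$.

Thus $\AC^{\aleph_1}_n$ fails. A choice from the sets $C_\alpha$ would give a choice from the sets $C_\alpha/2$, so $\AC^{\aleph_1}_{\aleph_0}$ fails too.
\end{proof}

\subsection{$\W$ in the Models $\N_s$ and $\N_r$}

We begin with the property for which the ideals were chosen.

\begin{lemma}\label{L:cover}
Let $S$ be a support and let $\mathcal D\subseteq[\kappa]^{<\omega}$ be in $\M[G_S]$. There is an $E\in\mathcal I$ such that either $\mathcal D\subseteq[E]^{<\omega}$, or $\mathcal D\cap[E]^{<\omega}$ has size $\kappa$ in $\M[G_S]$.
\end{lemma}

\begin{proof}
We work in $\M[G_S]$.

\smallskip\noindent\textbf{The singular case.} Write $\omega_k$ for $\omega_k^{\M}$, and let $\nu$ be the second component of $S$. By Lemma \ref{L:basic}(\ref{b2}), $\omega_k$ is still a regular cardinal for $k>\nu$.

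If $|\mathcal D|<\kappa$, put $\mathcal D'=\mathcal D$. If $|\mathcal D|=\kappa$, note that $u\cap\omega_k$ takes at most $\omega_k$ values for $u\in\mathcal D$. So for each $k>\nu$ we can choose $\mathcal D_k\subseteq\mathcal D$ of size $\omega_k$ on which $u\cap\omega_k$ has a constant value $u_k$. Put $\mathcal D'=\bigcup_{k>\nu}\mathcal D_k$, a set of size $\kappa$. For $m>\nu+1$ we have
\[
\omega_m\cap\bigcup\mathcal D'\subseteq\bigcup_{k>\nu}u_k\ \cup\bigcup_{\nu<k<m}\ \bigcup\mathcal D_k ,
\]
and the right side has size less than $\omega_m$.

In either case let $E'=\bigcup\mathcal D'$. There is an $m\ge\nu$ such that $E'\cap\omega_k$ is bounded in $\omega_k$ for all $k>m$. Take a name $\dot E'$ for $E'$ in the forcing which adds $G_S$. By Lemma \ref{L:basic}(\ref{b2}) there is a sequence $\langle b_k:k>\nu\rangle\in\M$ such that $b_k<\omega_k$ and $b_k$ exceeds every $\beta<\omega_k$ which some condition forces to be $\sup(\dot E'\cap\omega_k)$. Then
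\[
E=\omega_m\cup\bigcup_{k>m}(b_k\setminus\omega_{k-1})
\]
belongs to $\mathcal I$ and contains $E'$.

\smallskip\noindent\textbf{The regular case.} If $\mathcal D$ is countable, let $E$ be a countable ordinal containing $\bigcup\mathcal D$. Otherwise $\mathcal D$ contains an uncountable $\Delta$-system with some root $w$. Recursively choose members $w\cup v_\xi$ of it, for $\xi<\omega_1$, with $v_\xi\ne\emptyset$ and $\min v_\xi>\gamma_\xi$, where $\gamma_\xi=\sup\bigcup_{\eta<\xi}v_\eta$. The $\gamma_\xi$ with $\xi$ a limit ordinal form a club disjoint from every $v_\eta$. So $w\cup\bigcup_\xi v_\xi$ is non-stationary. In a ccc extension every club in $\omega_1$ contains a ground model club, so this set is contained in some $E\in\mathcal I$.
\end{proof}

The next lemma is the main step. Its division into cases, according to whether mutually generic copies of a name can agree, is borrowed from proofs of perfect set dichotomies; see Sakai and Tanno \cite[Theorem 3.1]{ST} for the Solovay model. Here the copies have to respect all the classes $C_\alpha$, and this accounts for the finite set $u$ in the conclusion.

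\begin{lemma}\label{L:main}
Let $\dot X$ be supported by $S_0$, and assume that $\N$ contains no injection of $\kappa$ into $X=\dot X^G$. Then each $x\in X$ has a name supported by $S_0+u$ for some finite $u\subseteq\kappa$.
\end{lemma}

\begin{proof}
Let $S_0=(E_0,\nu_0)$ and $x=\dot x^G$, where $\dot x$ is supported by $S=(E,\nu)\supseteq S_0$. Put
\[
F=E\setminus E_0,\qquad B=\prod_{\nu_0\le i<\nu}D_i^\kappa,\qquad Y=\Lambda^F\times B .
\]
We write points of $\Omega_S$ as $(a,c,b)\in\Omega_{S_0}\times(\Z^\omega)^F\times B$. For $(t,h)\in Y$ define
\[
(a,c,b)*(t,h)=(a,c+t,h).
\]
We apply $*$ pointwise to functions with values in $\Omega_S$ and $Y$.

For $\nu\le\mu<\lambda$, the space $Y^\kappa$ is a product of at most $\kappa$ discrete spaces of size at most $|D_\mu|$. We may therefore fix a homeomorphism identifying the $\mu$-th block with $Y^\kappa\times D_\mu^\kappa$. Let $y_\xi=(t_\xi,h_\xi):\Omega\to Y$, for $\xi<\kappa$, be the $Y$-coordinates of the $\nu$-th block, and put $f_\xi=\pr_S*y_\xi$.

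Call $f:\Omega\to\Omega_S$ \emph{admissible} if $f=\pr_S\circ\pi$ for some $\pi\in\fix(S_0)$, and in that case put $\dot x[f]=\pi^{-1}\dot x$. This does not depend on $\pi$: if also $f=\pr_S\circ\pi'$, then $\pi'\pi^{-1}\in\fix(S)$. Moreover,
\begin{equation}\label{E:equiv}
\sigma^{-1}(\dot x[f])=\dot x[f\circ\sigma]\qquad\text{for all }\sigma\in\fix(S_0).
\end{equation}
A \emph{chart} is a pair $(\pr_S\circ\pi,\ y_0\circ\pi)$ with $\pi\in\fix(S_0)$.

\begin{claim}\label{C:charts}
\begin{enumerate}[(a)]
\item Each $f_\xi$ is admissible, and so is $f*y$ for each chart $(f,y)$.
\item If $\xi\ne\eta$, then there is a chart $(f_\xi,y)$ with $f_\xi*y=f_\eta$.
\item Let $\pi\in\fix(S_0)$ live on $S'=(E',\mu)\supseteq S$, where $\mu>\nu$. Let $y=(t,h)$ be one of the $Y$-coordinates of the $\mu$-th block, and define $d:\Omega\to\Lambda^F$ by $d(z)(\alpha)=(\pi z)_\alpha-z_\alpha$. Then $(\pr_S,y)$ and $(\pr_S\circ\pi,(t-d,h))$ are charts.
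\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
(a) Let $\rho_\xi$ replace $(a,c,b)$ by $(a,c+t_\xi,h_\xi)$, replace $(t_\xi,h_\xi)$ by $(t_\xi,b)$, and change nothing else. Then $\rho_\xi\in\fix(S_0)$ and $\pr_S\circ\rho_\xi=f_\xi$. If the chart $(f,y)$ is given by $\pi$, then $f*y=\pr_S\circ\rho_0\pi$.

(b) Apply $\rho_\xi$, then replace $t_\eta$ by $t_\eta-t_\xi$, and then exchange the $Y$-coordinates numbered $\eta$ and $0$. The composite is in $\fix(S_0)$ and gives the chart $(f_\xi,(t_\eta-t_\xi,h_\eta))$, which is as required.

(c) Let $\sigma\in\fix(S)$ exchange the coordinates $y_0$ and $y$. It gives the chart $(\pr_S,y)$. By (G2), $d$ is continuous, and it depends only on $\pr_{S'}(z)$. So the map $\chi$ which replaces $t$ by $t-d$, and changes nothing else, is in $\fix(S')$. Since $\pi$ lives on $S'$,
\[
\pr_S\circ\sigma\pi\chi=\pr_S\circ\pi\qquad\text{and}\qquad y_0\circ\sigma\pi\chi=y\circ\chi=(t-d,h).\qedhere
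\]
\end{proof}

For a box $p\subseteq\Omega_S$ write $\hat p=\pr_S^{-1}[p]$. Consider two properties of $p$:
\begin{enumerate}[(I)]
\item $\hat p\Vdash\dot x\ne\dot x[f_0]$;
\item for some box $q\subseteq Y$, $\ \hat p\cap y_0^{-1}[q]\Vdash\dot x=\dot x[f_0]$.
\end{enumerate}
Suppose $p$ fails (I), so that some condition below $\hat p$ forces $\dot x=\dot x[f_0]$. Apply Lemma \ref{L:hom} with $\Omega_1=\Omega_S\times Y$, the projection being $(\pr_S,y_0)$, and with $\Omega_2$ the product of the remaining coordinates. Its hypothesis holds by (\ref{E:equiv}). It shows that some box contained in $p$ satisfies (II).

Thus the boxes satisfying (I) or (II) are dense. By genericity and Lemma \ref{L:hom} we can fix such a box $p$ with $\hat p\in G$ and $\hat p\Vdash\dot x\in\dot X$.

\smallskip\noindent\textbf{Case 1.} $p$ satisfies (I). By (\ref{E:equiv}), for every chart $(f,y)$,
\[
f^{-1}[p]\Vdash\dot x[f]\in\dot X\ \wedge\ \dot x[f]\ne\dot x[f*y].
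\]
Let $J=\{\xi<\kappa:f_\xi^{-1}[p]\in G\}$. By Claim \ref{C:charts}(b), $\xi\mapsto\dot x[f_\xi]^G$ is an injection of $J$ into $X$. It is in $\N$, because $J\in\M[G_{(E,\nu+1)}]$ and, by (\ref{E:equiv}), all the names $\dot x[f_\xi]$ are supported by $(E,\nu+1)$.

We check that $J$ meets every infinite $I\subseteq\kappa$ in $\M$. A condition below $\hat p$ can be shrunk to a box (with the $\nu$-th block identified as above), and this box leaves $y_\xi$ unrestricted for some $\xi\in I$. Now require $t_\xi(\alpha)=0$ for the finitely many $\alpha\in F$ mentioned by $p$, and require of $h_\xi$ what $p$ requires of $b$. The resulting condition is contained in $f_\xi^{-1}[p]$. So $J\cap I\ne\emptyset$ by genericity.

In particular $J$ meets each interval $[\omega\cdot\gamma,\omega\cdot\gamma+\omega)$ with $\gamma<\kappa$, and so has order type $\kappa$. This contradicts the assumption on $X$.

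\smallskip\noindent\textbf{Case 2.} $p$ satisfies (II), with witness $q$. For every chart $(f,y)$,
\begin{equation}\label{E:eq}
f^{-1}[p]\cap y^{-1}[q]\Vdash\dot x[f]=\dot x[f*y].
\end{equation}
Let $u$ be the finite set of those $\alpha\in F$ for which $q$ prescribes $t(\alpha)$. We show that
\begin{equation}\label{E:glue}
\hat p\cap\pi^{-1}\hat p\Vdash\dot x=\pi^{-1}\dot x\qquad\text{for all }\pi\in\fix(S_0+u).
\end{equation}
Given $\pi$, take $S'$, $y=(t,h)$ and $d$ as in Claim \ref{C:charts}(c). Put $f=\pr_S\circ\pi$ and $y'=(t-d,h)$. Then $f*y'=\pr_S*y$. Since $d(z)$ vanishes on $u$ for all $z$, we also have $(y')^{-1}[q]=y^{-1}[q]$. Applying (\ref{E:eq}) to the charts $(\pr_S,y)$ and $(f,y')$ gives
\[
\hat p\cap\pi^{-1}\hat p\cap y^{-1}[q]\Vdash\dot x=\dot x[\pr_S*y]=\pi^{-1}\dot x .
\]
Both $\dot x$ and $\pi^{-1}\dot x$ are supported by $S'$. Membership in $\hat p\cap\pi^{-1}\hat p$ depends only on the coordinates in $S'$, while $y$ depends only on a block outside $S'$. So Lemma \ref{L:hom}, with $\Omega_1=\Omega_{S'}$, gives (\ref{E:glue}).

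Finally let $\dot x'=\{(r\cap\hat p,\dot v):(r,\dot v)\in\dot x,\ r\cap\hat p\ne\emptyset\}$ and
\[
\dot w=\bigcup\{\pi^{-1}\dot x':\pi\in\fix(S_0+u)\}.
\]
The name $\dot w$ is supported by $S_0+u$. The value of $\pi^{-1}\dot x'$ is empty if $\pi^{-1}\hat p\notin G$, and is $x$ otherwise, by (\ref{E:glue}). As $\hat p\in G$, we get $\dot w^G=x$.
\end{proof}

\begin{theorem}\label{T:W}
$\W$, and hence $\BG$, is true in $\N_s$ and in $\N_r$.
\end{theorem}

\begin{proof}
Let $X=\dot X^G$, where $\dot X$ is supported by $S_0$, and assume that $\kappa$ does not inject into $X$ in $\N$. By Lemma \ref{L:basic}(\ref{b3}) it suffices to show that $X$ is well-orderable in $\N$.

For $u\in[\kappa]^{<\omega}$ let $N_u$ be the set of names of rank less than $\theta$ which are supported by $S_0+u$. In $\M[G]$ put
\[
X_u=X\cap\{\dot w^G:\dot w\in N_u\}.
\]
By Lemma \ref{L:main} we can take $\theta$ so large that $X=\bigcup_uX_u$. Fix a well-ordering $\prec$ of $[\kappa]^{<\omega}$ in $\M$, and let
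\[
\mathcal D=\Bigl\{u:X_u\nsubseteq\bigcup_{v\prec u}X_v\Bigr\}.
\]
Then $X=\bigcup_{u\in\mathcal D}X_u$. Each $N_u$ is invariant under $\G_0$, since $\G_0$ normalizes $\fix(S_0+u)$. Hence $\mathcal D\in\M[G_{S_0}]$ by Lemma \ref{L:basic}(\ref{b1}).

Take $E\in\mathcal I$ as in Lemma \ref{L:cover}. All names in the sets $N_u$ with $u\subseteq E$ are supported by $S_0+E$. So $\N$ contains the family $\langle X_u:u\in[E]^{<\omega}\rangle$ and a well-ordering of its union $X'$. The map
\[
u\longmapsto\text{the least element of }X_u\setminus\bigcup\{X_v:v\prec u,\ v\subseteq E\}
\]
is an injection of $\mathcal D\cap[E]^{<\omega}$ into $X$, and it belongs to $\N$. This excludes the second alternative of Lemma \ref{L:cover}. Therefore $\mathcal D\subseteq[E]^{<\omega}$, and $X=X'$ is well-orderable in $\N$.

This proves $\W$, and $\BG$ follows by Proposition \ref{P:WO}.
\end{proof}

Lemmas \ref{L:basic} and \ref{L:fail} and Theorem \ref{T:W} prove parts (\ref{A1}) and (\ref{A2}) of Theorem \ref{T:A}.

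\section{Fraenkel--Mostowski Models and Transfer to $\ZF$}

\subsection{Terminology and Properties of Fraenkel--Mostowski Models}

We use the terminology of \cite[Chapter 4]{Je}. Recall that a set in a Fraenkel--Mostowski model is well-orderable there if and only if some group in the filter fixes it pointwise.

A formula $\varphi(x)$ is \emph{boundable} if it is provably equivalent to its relativization to the iterated power set $\mathcal P^\alpha(x)$, for a fixed, absolutely defined ordinal $\alpha$. Below, $\alpha=\omega+\omega$ always suffices. The \emph{injective cardinality} $|x|_-$ is the supremum of the well-ordered cardinals which inject into $x$. We use the following special case of Pincus's transfer theorem for injectively boundable statements.

\begin{theorem}[{\cite[Theorem 3A3]{Pi}; see \cite[Note 103]{HR}}]\label{T:Pincus}
Let $\Phi$ be a finite conjunction of statements of the forms $\exists x\,\varphi(x)$ and $\forall x\,(|x|_-\le\aleph_k\to\varphi(x))$, with $\varphi$ boundable and $k\in\{0,1\}$. If $\Phi$ holds in a Fraenkel--Mostowski model, then $\Phi$ is consistent with $\ZF$.
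\end{theorem}

\begin{lemma}\label{L:ib}
Each of $\T$, $\BG$ and $\PC^*$ has a special case which implies it in $\ZF$ and has the second form in Theorem \ref{T:Pincus}.
\end{lemma}

\begin{proof}
For $\T$ and $\BG$, restrict to vertex sets $x$ with $|x|_-\le\aleph_0$. The assertion about all graphs on $x$ is boundable, and Proposition \ref{P:WO} covers all other vertex sets.

For $\PC^*$, take the statement: if $|x|_-\le\aleph_1$, then every uncountable partition of $x$ into finite sets has an uncountable subset with a choice function. Assume this, and let $X$ be an uncountable family of non-empty finite sets. Replacing each $y\in X$ by $y\times\{y\}$, we may suppose that $X$ is disjoint. Replacing $X$ by a subset of size $\aleph_1$ if it has one, we may suppose that $\aleph_2\nleq|X|$.

An injection of $\omega_2$ into $\bigcup X$ would give a finite-to-one map from $\omega_2$ into $X$. Its range would be well-orderable, hence of size at most $\aleph_1$, and so $\omega_2$ would inject into $\omega_1\times\omega$. Thus $|\bigcup X|_-\le\aleph_1$, and the statement applies to $X$.
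\end{proof}

\subsection{The Model $\N1$}

In the basic Fraenkel model $\N1$, $\T$ is true (\cite[Theorem 4.2]{BG}; see \cite[Theorem 6.4]{HT}), and the set of atoms is infinite with no subset of size $\aleph_0$. The existence of such a set is a statement of the first form in Theorem \ref{T:Pincus}. By Lemma \ref{L:ib}, $\T\wedge\neg(\mathsf{DF{=}F})$ is therefore consistent with $\ZF$.

Applied to graphs without edges, $\BG$ implies $\mathsf{DF{=}F}$ \cite[Proposition 4.2]{HT}. This proves part (\ref{A3}) and completes the proof of Theorem \ref{T:A}.

\subsection{The Model $\N_\diamondsuit$}

We now construct a Fraenkel--Mostowski model of $\PC^*\wedge\neg\ACfin$. Its filter is built in $\omega_1$ steps, in the manner of the usual constructions of special ultrafilters. We work in a model of $\ZFA+\AC+\diamondsuit$ with $\aleph_0$ atoms.

For an odd prime $r$ let $\Sigma_r=\mathrm{SL}_r(\mathbb F_r)$. Since $\gcd(r,r-1)=1$, this is a non-abelian simple group. Call a group \emph{special} if it is isomorphic to some $\Sigma_r$.

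\begin{lemma}\label{L:embed}
Let $P$ be a finite group, let $r>2|P|$ be prime, and let $K$ be a proper subgroup of $\Sigma_r$. There is an embedding $e:P\to\Sigma_r$ with $e[P]\cap K=1$.
\end{lemma}

\begin{proof}
Let $V=\mathbb F_r^{\,r-1}$. We regard the affine map $x\mapsto gx+v$, where $g\in\mathrm{SL}(V)$ and $v\in V$, as the element $\left(\begin{smallmatrix}g&v\\0&1\end{smallmatrix}\right)$ of $\Sigma_r$. The transvections generate $\Sigma_r$, so one of them is not in $K$. After a change of basis we may assume that it is a translation of $V$. As $r$ is prime, the translations in $K$ then form a proper subspace of $V$. Let $\ell\ne0$ be a linear functional vanishing on this subspace.

Extend $\ell$ to a basis of the dual space. Let $P$ permute this basis with two regular orbits, one of which contains $\ell$, fixing the other basis elements. These permutations are even. So the dual action identifies $P$ with a subgroup of $\mathrm{SL}(V)$ such that $\ell\circ(1-g)\ne0$ for all $g\in P\setminus\{1\}$.

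For $v\in V$ define an embedding $e_v$ by $e_v(g)(x)=gx+(1-g)v$. Fix $g\ne1$. If $e_v(g)$ and $e_w(g)$ are both in $K$, then so is the translation by $(1-g)(v-w)$, whence $\ell((1-g)(v-w))=0$. So $e_v(g)\in K$ for at most $|V|/r$ vectors $v$. Since $|P|<r$, some $e_v$ is as required.
\end{proof}

Let $\Gamma$ be the compact group $\prod_r\Sigma_r$, the product being over the odd primes. Let $U_n$ be the subgroup of elements whose first $n$ coordinates are trivial.

\begin{definition}\label{D:ladder}
A \emph{ladder} is a sequence $\langle(R_j,P_j,e_j):j\in\omega\rangle$ such that, with $R_{-1}=1$, the following hold for every $j$.
\begin{enumerate}[(L1)]
\item $R_j$ is a special subgroup of $U_j$ which centralizes $R_i$ for all $i<j$.
\item $P_j$ is a special subgroup of $R_j$ and $|P_j|\ge j$.
\item $e_j:R_{j-1}\to R_j$ is an embedding whose range centralizes $P_j$.
\end{enumerate}
For $g\in R_j$ let $d_j(g)$ be the convergent product $g\cdot e_{j+1}(g)\cdot e_{j+2}(e_{j+1}(g))\cdots$. Put $\Delta_j=d_j[R_j]$ and $Q_j=d_j[P_j]$.
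\end{definition}

Multiplication is a continuous homomorphism $\prod_jR_j\to\Gamma$. It is injective, since each coordinate of an element of its kernel is central in the corresponding $R_j$. Hence $d_j$ is an embedding, and $\Delta_j$ and $Q_j$ are special groups of order at least $j$.

\begin{lemma}\label{L:ladder}
For every ladder:
\begin{enumerate}
\item\label{l1} $d_j(g)\in g\Delta_{j+1}$ for all $g\in R_j$.
\item\label{l2} If $k>j$, then $Q_k$ centralizes $R_j$ and $\Delta_j$.
\item\label{l3} Each $q\in Q_0\cdots Q_j$ can be written as $b\,d_j(g)$ with $b\in R_0\cdots R_{j-1}$ and $g\in e_j[R_{j-1}]P_j$, in such a way that $g=1$ only if $q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_j(g)=g\,d_{j+1}(e_{j+1}(g))$, which gives (\ref{l1}). It also gives $\Delta_j\le R_j\cdots R_{k-1}\,d_k[e_k[R_{k-1}]]$, so (\ref{l2}) follows from (L1) and (L3).

We prove (\ref{l3}) by induction, the case $j=0$ being clear. Write $q=q'd_j(p)$ with $p\in P_j$ and $q'=b'd_{j-1}(g')\in Q_0\cdots Q_{j-1}$. Then $q=b'g'\,d_j(e_j(g')p)$. Since $P_j$ has trivial centre, $e_j(g')p=1$ implies $p=1$ and $g'=1$, and hence $q=1$.
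\end{proof}

Suppose that $\delta\le\omega_1$ and that a ladder has been chosen for each $\beta<\delta$. We mark its groups with the superscript $\beta$. Call $H\le\Gamma$ \emph{$\delta$-closed} if, for all $\beta<\delta$ and $j\in\omega$,
\begin{equation}\label{E:closed}
(\forall i\ge j)\ R^\beta_i\le H\quad\implies\quad\Delta^\beta_j\le H .
\end{equation}
By Lemma \ref{L:ladder}(\ref{l1}), in checking (\ref{E:closed}) it is enough to find one $i\ge j$ with $\Delta_i^\beta\le H$.

For $\alpha<\delta$ and $n\in\omega$ let $H^\delta_{\alpha,n}$ be the least $\delta$-closed group containing $Q_k^\alpha$ for all $k\ge n$. Topologically closed groups are $\delta$-closed. So $H^\delta_{\alpha,n}$ is contained in the topological closure $C_{\alpha,n}$ of the group generated by these $Q^\alpha_k$, and $C_{\alpha,n}\le U_n$.

Call a ladder \emph{legal at $\delta$} if, for all $\alpha<\delta$ and $n\in\omega$, we have $R_j\le H^\delta_{\alpha,n}$ for all but finitely many $j$.

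\begin{lemma}\label{L:legal}
Assume that the $\beta$-th ladder is legal at $\beta$ for each $\beta<\delta$.
\begin{enumerate}
\item\label{g1} The groups $H^\delta_{\alpha,n}$ form a downward directed family.
\item\label{g2} If $\delta>0$, every element of the group generated by the $R^\beta_j$ and $\Delta^\beta_j$, for $\beta<\delta$ and $j\in\omega$, centralizes some $H^\delta_{\alpha,n}$.
\item\label{g3} If $\delta$ is countable, some ladder is legal at $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{g1}) The groups decrease as $n$ increases. Let $\alpha<\beta<\delta$ and $n\in\omega$. For some $m$ we have $R_j^\beta\le H^\beta_{\alpha,n}\le H^\delta_{\alpha,n}$ for all $j\ge m$. By (\ref{E:closed}), $Q_j^\beta\le H^\delta_{\alpha,n}$ for all $j\ge m$. So $H^\delta_{\beta,m}\le H^\delta_{\alpha,n}$.

(\ref{g2}) By Lemma \ref{L:ladder}(\ref{l2}), $R^\beta_j$ and $\Delta^\beta_j$ centralize $C_{\beta,j+1}$. Now use (\ref{g1}).

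(\ref{g3}) Assume $\delta>0$, and list the groups $H^\delta_{\alpha,n}$ as $H_0,H_1,\dots$. We choose the $R_j$ recursively among the groups $Q^\alpha_k$. By (\ref{g1}) and (\ref{g2}) there are arbitrarily large such groups which lie in $U_j\cap H_0\cap\dots\cap H_j$ and centralize $R_0,\dots,R_{j-1}$. Fix a special group $\Sigma$ of order at least $j$. By Lemma \ref{L:embed} we can choose $R_j$ so that $R_{j-1}\times\Sigma$ embeds in it, and the embedding gives $e_j$ and $P_j$. For $\delta=0$, choose the $R_j$ in the same way among the factors of $\Gamma$.
\end{proof}

We now describe the model. Let $\mathcal W$ be the set of finite sequences of triples $(R,P,e)$, where $R$ and $P$ are finite subgroups of $\Gamma$ and $e$ is a finite partial map from $\Gamma$ to $\Gamma$. Since $\diamondsuit$ implies $\mathsf{CH}$, $\mathcal W$ is the union of a continuous increasing sequence $\langle\mathcal W_\delta:\delta<\omega_1\rangle$ of countable sets, with $\emptyset\in\mathcal W_0$. By $\diamondsuit$, fix sets $\mathcal T_\delta\subseteq\mathcal W_\delta$ such that each $\mathcal T\subseteq\mathcal W$ satisfies $\mathcal T\cap\mathcal W_\delta=\mathcal T_\delta$ for stationarily many $\delta$.

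By recursion on $\delta<\omega_1$, choose a ladder which is legal at $\delta$. If possible, choose one all of whose finite initial segments are in $\mathcal T_\delta$.

Let $\G$ now denote the group generated by all the $R^\beta_j$ and $\Delta^\beta_j$. The groups $H_{\alpha,n}=H^{\omega_1}_{\alpha,n}$ are non-trivial subgroups of $\G$; we call them \emph{basic}. Each instance of (\ref{E:closed}) involves only countably many elements of $\Gamma$, so
\begin{equation}\label{E:union}
H_{\alpha,n}=\bigcup_{\alpha<\delta<\omega_1}H^\delta_{\alpha,n}.
\end{equation}
Write the set of atoms as a disjoint union $A=\bigcup_rA_r$, where $A_r$ is a copy of $\Sigma_r$. Let $\Gamma$ act on $A_r$ by left multiplication through its $r$-th coordinate. This action on $A$ is faithful. By Lemma \ref{L:legal} and the inclusion $H_{0,n}\le U_n$, the basic groups generate a normal filter on $\G$. We let $\N_\diamondsuit$ be the resulting Fraenkel--Mostowski model.

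\begin{lemma}\label{L:struct}
For all $\alpha<\omega_1$ and $n\in\omega$:
\begin{enumerate}
\item\label{s1} $H_{\alpha,n}$ is generated by its special subgroups of order at least $n$.
\item\label{s2} $H_{\alpha,0}=Q^\alpha_0\cdots Q^\alpha_{n-1}H_{\alpha,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{s1}) Let $H$ be the group they generate. It contains $Q^\alpha_k$ for $k\ge n$, so it suffices to show that $H$ is $\omega_1$-closed. Suppose $R_i^\beta\le H$ for all $i\ge j$. For $i=\max(j,n)$, $\Delta_i^\beta$ is a special subgroup of $H_{\alpha,n}$ of order at least $n$. Hence $\Delta_i^\beta\le H$, as required.

(\ref{s2}) Let $B=Q^\alpha_0\cdots Q^\alpha_{n-1}$. By Lemma \ref{L:ladder}(\ref{l2}), $B$ is a finite direct product of special groups and centralizes $C_{\alpha,n}$. So $H=BH_{\alpha,n}$ is a group and $B\cap C_{\alpha,n}=1$. The finitely many cosets $bC_{\alpha,n}$ with $b\in B\setminus\{1\}$ are closed and omit $1$. Hence $U_m\cap H\le H_{\alpha,n}$ for some $m$.

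Suppose $R^\beta_i\le H$ for all $i\ge j$, and put $k=\max(j,m)$. Then $R^\beta_i\le H_{\alpha,n}$ for all $i\ge k$, and so $\Delta^\beta_k\le H_{\alpha,n}\le H$. Thus $H$ is an $\omega_1$-closed subgroup of $H_{\alpha,0}$ containing every $Q^\alpha_i$, and $H=H_{\alpha,0}$.
\end{proof}

\begin{theorem}\label{T:diamond}
In $\N_\diamondsuit$, $\PC^*$ is true and $\ACfin$ is false.
\end{theorem}

\begin{proof}
The sequence of the sets $A_r$ is in the model. Under $\ACfin$ we could choose a linear ordering of each $A_r$, and $A$ would be well-orderable. But no basic group fixes $A$ pointwise. So $\ACfin$ is false.

For $\PC^*$, let $X$ be an uncountable family of non-empty finite sets in the model.

\smallskip\noindent\textbf{Case 1.} $X$ is well-orderable in the model. Then $X$ is uncountable in the ground model too, so $Y=\{x\in X:|x|=m\}$ is uncountable for some $m$. Some $H_{\alpha,n}$ with $n>m!$ fixes $X$ pointwise. A simple group of order greater than $m!$ can only act trivially on an $m$-element set. By Lemma \ref{L:struct}(\ref{s1}), $H_{\alpha,n}$ fixes $\bigcup Y$ pointwise. So $Y$ has a choice function in the model.

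\smallskip\noindent\textbf{Case 2.} $X$ is not well-orderable in the model. We define a tree $\mathcal T\subseteq\mathcal W$ by recursion on length. To each node $t$ we attach a basic group $L_t$, and to each non-empty node an element $x_t\in X$. The root is the empty sequence, and $L_\emptyset$ is a basic group contained in $\Sym_\G(X)$.

Let $t=\langle(R_i,P_i,e_i):i<j\rangle$ be a node, and put $B_t=R_0\cdots R_{j-1}$. A sequence $t'=t^\frown(R,P,e)$ is a node if $(R,P,e)$ satisfies (L1)--(L3) at $j$, $R\le L_t$, and there is an $x\in X$ such that
\begin{equation}\label{E:free}
\text{for all }b\in B_t\text{ and }g\in e[R_{j-1}]P,\qquad bg(x)=x\implies g=1 .
\end{equation}
We let $x_{t'}$ be such an $x$. We let $L_{t'}\le L_t\cap U_{j+1}$ be a basic group which centralizes $B_tR$ and fixes each element of the finite set $x_{t'}$. One exists by Lemma \ref{L:legal}.

\begin{claim}\label{C:extend}
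For each $t\in\mathcal T$ and each basic group $H$ there is a node $t^\frown(R,P,e)$ with $R\le H$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $j$ be the length of $t$, and fix a special group $\Sigma$ of order at least $j$. There are basic groups $H_{\alpha,n}\le H\cap L_t$ with $n$ arbitrarily large, and none of them fixes $X$ pointwise. By Lemma \ref{L:struct}(\ref{s1}) there is a subgroup $R\cong\Sigma_r$ of $H\cap L_t$ which moves some $x\in X$ and satisfies $|R|>|B_t|$ and $r>2|R_{j-1}\times\Sigma|$. Since $R\le L_t$, (L1) holds and $B_tR$ is a direct product.

Let $Z$ be the stabilizer of $x$ in $B_t\times R$, and let $K$ be the projection of $Z$ to $R$. Suppose $K=R$. Then $Z\cap R$ is normal in $R$ and has order at least $|Z|/|B_t|\ge|R|/|B_t|>1$. So $R\le Z$, although $R$ moves $x$. Hence $K\ne R$.

By Lemma \ref{L:embed}, $R_{j-1}\times\Sigma$ has an embedding into $R$ whose range meets $K$ trivially. Let $e$ be its restriction to $R_{j-1}$ and let $P$ be the image of $\Sigma$. Then (L2), (L3) and (\ref{E:free}) hold.
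\end{proof}

By the claim, Lemma \ref{L:legal}(\ref{g1}) and (\ref{E:union}), there is a club of limit ordinals $\delta<\omega_1$ with the following property. For each $t\in\mathcal T\cap\mathcal W_\delta$ and each finite $s\subseteq\delta\times\omega$, there is a node $t^\frown(R,P,e)\in\mathcal T\cap\mathcal W_\delta$ such that $R\le H^\delta_{\alpha,n}$ for all $(\alpha,n)\in s$.

Fix $\delta$ in this club with $\mathcal T\cap\mathcal W_\delta=\mathcal T_\delta$. Applying the property to an increasing sequence of finite sets with union $\delta\times\omega$, we obtain a branch through $\mathcal T_\delta$ which is a ladder legal at $\delta$. Therefore the ladder chosen at stage $\delta$ is a branch through $\mathcal T$.

Let $t_j$ be its initial segment of length $j$, and put $x_j=x_{t_{j+1}}$. For $i\ge j$ we have $R_i^\delta\le L_{t_j}$. Since $L_{t_j}$ is $\omega_1$-closed, it follows that
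\begin{equation}\label{E:tail}
\Delta_j^\delta\le L_{t_j}\qquad\text{and}\qquad H_{\delta,j}\le L_{t_j}.
\end{equation}

\begin{claim}\label{C:stab}
If $h\in H_{\delta,0}$ and $h(x_j)=x_j$, then $h\in H_{\delta,j+1}$. In particular, $h$ fixes each element of $x_j$.
\end{claim}

\begin{proof}[Proof of the claim]
By Lemma \ref{L:struct}(\ref{s2}), $h=qh'$ with $q\in Q_0^\delta\cdots Q_j^\delta$ and $h'\in H_{\delta,j+1}$. Write $q=b\,d_j(g)$ as in Lemma \ref{L:ladder}(\ref{l3}). By Lemma \ref{L:ladder}(\ref{l1}) and (\ref{E:tail}), $h\in bgL_{t_{j+1}}$. Therefore $bg(x_j)=h(x_j)=x_j$. By (\ref{E:free}), $g=1$. So $q=1$ and $h=h'$. The last assertion follows from (\ref{E:tail}).
\end{proof}

Let $Y=\{h(x_j):h\in H_{\delta,0},\ j\in\omega\}$. This set is in the model, and $Y\subseteq X$ because $H_{\delta,0}\le L_\emptyset$. In the ground model choose one $x_j$ from each $H_{\delta,0}$-orbit in $Y$, and an element $a_j\in x_j$. By Claim \ref{C:stab}, $h(x_j)\mapsto h(a_j)$ is a well-defined choice function on $Y$. It is fixed by $H_{\delta,0}$, so it is in the model.

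If $Y$ were countable in the model, some basic group $H\le H_{\delta,0}$ would fix every $x_j$. By Claim \ref{C:stab}, $H\le\bigcap_jU_{j+1}=1$. But basic groups are non-trivial. So $Y$ is uncountable in the model.
\end{proof}

The negation of $\ACfin$ has the first form in Theorem \ref{T:Pincus}. By Theorem \ref{T:diamond} and Lemma \ref{L:ib}, $\PC^*\wedge\neg\ACfin$ is consistent with $\ZF$. Together with (\ref{E:PC}), this proves Theorem \ref{T:B}(\ref{B2}).

\section{Summary of the results}

In the diagram, solid arrows are implications in $\ZF$. Dashed, crossed arrows are non-implications in $\ZF$, labelled by the model used; as in \cite{HT}, the subscript $\mathsf{tr}$ indicates a transfer. The solid arrow leaving $\PC^*$ is Proposition \ref{P:n}, and the other solid arrows are from \cite{HT}.

\begin{center}
\begin{tikzpicture}[every node/.style={font=\small}]
\node (DM) at (0,6) {$\DM\leftrightarrow\AC$};
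\node (BG) at (0,4.4) {$\BG$};
\node (T) at (0,2.6) {$\T$};
\node (PC) at (0,1) {$\PC^*\wedge\ACfin$};
\node (PS) at (0,-0.8) {$\PC^*$};
\node (CUT) at (-4.4,4.4) {$\CUT$};
\node (A1) at (5,4.4) {$\AC^{\aleph_1}_n\ (2\le n\le\aleph_0)$};
\node (A0) at (5,-0.8) {$\AC^{\aleph_0}_n\ (2\le n<\aleph_0)$};
\draw[thick,->] (DM) -- (BG);
\draw[thick,->] (BG) -- (T);
\draw[thick,->] (T) -- (PC);
\draw[thick,->] (PC) -- (PS);
\draw[thick,->] (PS) -- (A0);
\draw[dashed,->] (BG) -- node {$/$} node[above=5pt] {$\N_s$} (CUT);
\draw[dashed,->] (BG) -- node {$/$} node[above=5pt] {$\N_s,\N_r$} (A1);
\draw[dashed,->] (T) to[bend left=45] node {$\times$} node[left=4pt] {$\N1_{\mathsf{tr}}$} (BG);
\draw[dashed,->] (PS) to[bend left=45] node {$\times$} node[left=4pt] {$(\N_\diamondsuit)_{\mathsf{tr}}$} (PC);
\end{tikzpicture}
\end{center}

\section{Questions and concluding remarks}

\begin{enumerate}
\item If $\omega_1$ is regular, a countable union of countable sets has no subset of size $\aleph_1$. So $\omega_1$ is necessarily singular in every model of $\W\wedge\neg\CUT$. Does $\BG$, together with the regularity of $\omega_1$, imply $\CUT$?
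\item Kurepa's Theorem says that a partially ordered set with no infinite antichain and no uncountable chain is countable. It follows from $\T$ \cite{BG}. By Theorem \ref{T:A}, it implies neither the regularity of $\omega_1$ nor $\AC_2^{\aleph_1}$ in $\ZF$.
\item Lemma \ref{L:ib} also transfers the result of \cite{HT} on the model $\N17$. Thus $\BG$ does not imply $\AC^{\aleph_0}_{\aleph_1}$ in $\ZF$.
\end{enumerate}

\end{document}
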